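# Global Finite-Time Attitude Tracking with the Fewest Actuators

Claude

*Autonomous unpublished manuscript*

## Abstract

**This paper determines which actuator layouts allow global finite-time attitude control of a rigid body. Under an explicit algebraic condition, a single hybrid controller tracks every feasible trajectory whose rate is bounded and whose torque is Lipschitz. It achieves uniform global finite-time stability from attitude measurements alone, needs neither excitation nor preview, and works with an arbitrarily small torque margin. For a nonspherical body, two reversible torques or three one-sided thrusters suffice. Conversely, with one reversible torque or two one-sided thrusters, no control strategy makes a rest attitude even Lyapunov stable, however large the torques. For rest targets a necessary and sufficient condition is obtained for every inertia matrix and every thruster layout. The tracking theorem extends to underactuated vehicles on matrix Lie groups.**

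## 1 Introduction

An attitude cannot be stabilized globally by continuous state feedback [1], but it can be by hybrid feedback [2]. Gui and Vukovich [3] showed that a moving attitude can even be reached globally in finite time, with bounded torque and without rate measurements. A later design with settling-time estimates is given in [4]. These controllers require torques of both signs about three independent axes. This paper asks how much of the result survives when actuators fail or are omitted.

With two reversible torques, the body is generically controllable [5] and small-time locally controllable at rest [6,7], although no smooth time-invariant feedback stabilizes it [8]. Time-varying feedback gives local exponential [9,10] or local finite-time [11] stability. Maneuver sequences reach rest in finite time [12], and switching laws address global stabilization [13,14]. These results use the full state and concern rest targets. For moving targets, an ultimately bounded error is obtained in [15]. Exact tracking is harder because the linearization is controllable along some feasible trajectories and not along others. Indeed, Lizárraga [16] proved that for a broad class of underactuated systems no continuous feedback stabilizes all feasible trajectories.

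With one torque, the body is still generically controllable [5], but not in small time [6]. This does not decide whether slow stabilization is possible. For one-sided thrusters, particular layouts have been studied [17], and [18] notes that the three-thruster case rests on specific control designs and not on a controllability proof.

Three results are proved here, all new to our knowledge.

1. Global finite-time tracking from attitude measurements is possible with two torques, for all feasible references in a class defined only by bounds (Theorem 3.1). The same holds for underactuated vehicles on Lie groups (Theorem 3.4).
2. With one torque, certain arbitrarily small initial rates force an attitude excursion of fixed size, whatever the input (Theorem 3.2).
3. The layouts that permit global finite-time stabilization of a rest attitude are classified completely (Theorem 3.3).

Several ingredients have precedents. Small oscillations that generate a missing force are used by Bullo, Leonard and Lewis [19], and repeated approximate steering by Lucibello and Oriolo [20]. Steps that accumulate at the end of a period appear in [21], time scaling of trajectories in [22], and dead-beat integral observers in [23]. Theorem 3.2 uses a Goh-type change of variables, as in the study of small-time obstructions [24], and one case of Theorem 3.3 uses Coron's return method [7]. The main new estimates are Lemma 2.2, which is uniform along all feasible trajectories, and the cone argument of Theorem 3.2, which holds on unbounded time intervals.

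## 2 Preliminaries and System Models

### 2.1 Definitions

The Euclidean norm is $|\cdot|$, and $x^\times y=x\times y$. The rotation angle of $R_1^TR_2$ is written $\operatorname{dist}(R_1,R_2)$; it is a bi-invariant distance on SO(3). Constants denoted by $C$, or implied by $O(\cdot)$, may change from line to line. They never depend on the initial time, the step length, or the particular reference.

**Definition 2.1.** Let a controller be started at time $t_0$, and let $\rho(t)\ge0$ measure the deviation of the closed-loop state from its desired value. The closed loop is *uniformly globally finite-time stable* (UGFTS) if

1. for each $\varepsilon>0$ there is $\delta>0$ such that $\rho(t_0)\le\delta$ implies $\rho(t)\le\varepsilon$ for all $t\ge t_0$;
2. for each $r>0$ there is $T_r$ such that $\rho(t_0)\le r$ implies $\rho(t)=0$ for all $t\ge t_0+T_r$.

Here $\delta$ and $T_r$ are independent of $t_0$ and of the reference in the class considered.

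### 2.2 Equations of Attitude Motion

Let $J$ be the known inertia matrix, $A=J^{-1}$, and $p=J\omega$ the angular momentum in the body frame. The unit of inertia is chosen so that $\|A\|\le1$. The attitude $R\in\mathrm{SO}(3)$ obeys

$$\dot R=R(Ap)^\times,\qquad \dot p=\Gamma(p)+u,\qquad \Gamma(p)=p\times Ap. \tag{1}$$

A solution $(R,p,u)$ with locally integrable $u$ is called a *motion*. Since $p^T\Gamma(p)=0$, the rate of change of $|p|$ is at most $|u|$. If $(R,p,u)$ is a motion, so is

$$\big(GR(\sigma),\ s\,p(\sigma),\ s^2u(\sigma)\big),\qquad \sigma=\sigma_0+st, \tag{2}$$

for constant $G\in\mathrm{SO}(3)$ and $s\ge0$.

The available torques form a compact convex set $U$ containing $0$. Put

$$\bar u=\max_{u\in U}|u|,\qquad K=\bigcup_{\lambda\ge0}\lambda U,\qquad L=K\cap(-K),$$

and assume that the cone $K$ is closed. This covers any finite set of throttleable thrusters, for which $U=\{\sum\tau_ib_i:0\le\tau_i\le1\}$. The subspace $L$ consists of the reversible torque directions.

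A plane $P$ through the origin is called *circular* if $b^TAb$ is constant on its unit circle. Unless $J$ is a multiple of the identity, at most two planes are circular. Any plane has an orthonormal basis $c_1,c_2$ with $c_1^TAc_2=0$. With $\alpha_i=c_i^TAc_i$ and $n=c_1\times c_2$,

$$n^T\Gamma(\beta_1c_1+\beta_2c_2)=(\alpha_2-\alpha_1)\beta_1\beta_2. \tag{3}$$

Thus $P$ is circular exactly when $\Gamma(P)\subset P$.

**Condition (Q).** Every $w\in\mathbb R^3$ can be written as $w=k+\Gamma(b)$ with $k\in K$ and $b\in L$.

**Lemma 2.1.** Condition (Q) holds exactly in the following cases:

- (i) $K=\mathbb R^3$;
- (ii) $L$ is a noncircular plane;
- (iii) $L=\mathbb Ra$ is a line and $-\Gamma(a)\in\operatorname{int}K$.

In these cases there are maps $k(w)$ and $b(w)$, positively homogeneous of degrees $1$ and $1/2$, such that

$$w=k(w)+\Gamma(b(w)),\qquad k(w)\in C|w|\,U,\qquad \pm b(w)\in C|w|^{1/2}U. \tag{4}$$

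**Proof.** See Appendix A, where the maps are given explicitly. ■

**Assumption 2.1.** The reference $(R_d,p_d,u_d)$ is a motion on $[0,\infty)$. For known constants $\mu\in(0,1)$ and $\varpi>0$, it satisfies $u_d(t)\in(1-\mu)U$ and $|p_d(t)|\le\varpi$, and $u_d$ is $\varpi$-Lipschitz.

### 2.3 Equations of Relative Attitude Motion

The error relative to a target motion $(R_*,p_*,u_*)$ is $e=(\theta,z)$, where $R_*^TR=\exp(\theta^\times)$, $|\theta|\le\pi$, and $z=p-p_*$. For $0<T\le1$ define

$$|e|=|\theta|+|z|,\qquad \|e\|_T=\max\{|\theta|/T^5,\ |z|/T^4\}.$$

The target is called *$M$-regular* if $|p_*|\le M$, $|u_*|\le M$, and $u_*$ is $M$-Lipschitz. With $u=u_*+v$,

$$\tfrac{d}{dt}(RR_*^T)=(RAz)^\times RR_*^T,\qquad \dot z=\Gamma'(p_*)z+\Gamma(z)+v.$$

Since $z^T\Gamma(z)=0$, an $M$-regular target gives

$$\tfrac{d}{dt}|e|\le C|e|+|v|\quad\text{almost everywhere}. \tag{5}$$

Let $\psi$ be a multiple of $\frac{d^3}{d\tau^3}[\tau^5(1-\tau)^5]$ on $[0,1]$ and zero elsewhere, normalized by $\int\psi^2=1$. Then $\psi$ is $C^1$, it is orthogonal to all polynomials of degree at most two, and $\psi^2$ is symmetric about $1/2$. Under (Q), define the *pulse* on $[0,T]$ by

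$$v_T[w_1,w_2]=\sum_{i=1}^2\Big(b(w_i)\dot\psi_i+k(w_i)\psi_i^2\Big),\qquad \psi_i(t)=\sqrt{2/T}\;\psi(2t/T-i+1). \tag{6}$$

It is continuous and vanishes at both ends. The next lemma says that it acts like two momentum kicks $w_1,w_2$ applied at times $T/4$ and $3T/4$, even when these point in unactuated directions.

**Lemma 2.2.** Assume (Q) and fix $M\ge1$. For all sufficiently small $T$, every $M$-regular target, and all $|w_1|,|w_2|\le MT^4$, the pulse (6) takes values in $CT^{1/2}U$. If $u=u_*+v_T[w_1,w_2]$ and $\|e(0)\|_T\le M$, then

$$\begin{aligned}
|z(T)-z(0)-w_1-w_2|&\le CT^{9/2},\\
\big|\theta(T)-\theta(0)-TA\big(z(0)+\tfrac34w_1+\tfrac14w_2\big)\big|&\le CT^{11/2}.
\end{aligned}\tag{7}$$

The constant $C$ and the threshold for $T$ depend only on $J$, $U$ and $M$.

**Proof.** See Appendix B. ■

## 3 Main Results

### 3.1 Global Finite-Time Tracking with Attitude-Only Measurements

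Assume (Q). The controller has four parts. A pulse train removes small errors exactly, a braking pulse reduces large momenta, and an observer supplies $p$. A governor moves a virtual target from the body to the reference in small increments.

Let $M=\max\{3+4\|J\|,\ 8\varpi,\ \bar u\}$. Choose $T_0\le1$ below the threshold of Lemma 2.2 and so small that the constant of that lemma satisfies $CT_0^{1/2}\le\min\{2^{-7},\mu/2\}$.

*Pulse train.* A train consists of consecutive steps of lengths $T_j=2^{-j}T_0$, $j\ge0$, and so lasts $2T_0$. At the start of a step of length $T$, the error $e$ is sampled. If $2^{-8}\le\|e\|_T\le2$, the step is *active* and applies $v=v_T[w_1,w_2]$ with

$$w_1=-\tfrac32z-\tfrac2TJ\theta,\qquad w_2=\tfrac12z+\tfrac2TJ\theta. \tag{8}$$

Otherwise $v=0$. In both cases $v\in(\mu/2)U$.

**Lemma 3.1.** Let the target be $M$-regular, and let a train start from an error $e_0$ with $\|e_0\|_{T_0}\le1$. Then $e=0$ at the end of the train, and $|e|\le C|e_0|^{1/5}$ throughout.

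**Proof.** Consider a step of length $T$ that starts with $\|e\|_T\le1$ and ends with error $e^+$. If it is active, (8) cancels the leading terms in (7), so $\|e^+\|_T\le2^{-7}$. If it is not, then $\|e\|_T<2^{-8}$, and (7) with $w_1=w_2=0$ gives $\|e^+\|_T\le2^{-6}$. Since $\|\cdot\|_{T/2}\le32\|\cdot\|_T$,

$$\|e\|_T\le1\ \Longrightarrow\ \|e^+\|_{T/2}\le\tfrac12. \tag{9}$$

Induction and continuity give $e=0$ at the end.

Until the first active step, (5) gives $|e|\le C|e_0|$. If that step has index $j$, its activation implies $T_j^5\le C|e_0|$. The rest of the train lasts $2T_j$ and has $|v|\le\bar u$. Hence (5) gives $|e|\le C(|e_0|+T_j)\le C|e_0|^{1/5}$. ■

*Braking pulse.* For $p\ne0$ and a constant $c_b>0$, define

$$T=c_b(1+|p|)^{-5},\qquad \tau=|p|T,\qquad u=v_T[-\tau^4p,\,0]. \tag{10}$$

**Lemma 3.2.** There is $c_b\in(0,T_0]$ such that, for every $p\neq0$, the input (10) takes values in $U$ and brings a body with initial momentum $p$ to a momentum of norm at most $(1-\tau^4/2)|p|$.

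**Proof.** Let $s=|p|$ and $q=p/s$, and note that $\tau\le c_b$. First apply $v_\tau[-\tau^4q,0]$ to a body with momentum $q$. Take as target the torque-free motion with the same initial state, so that $|p_*|=1$ and $p_*(\tau)=q+O(\tau)$. By Lemma 2.2, the final momentum is $(1-\tau^4)p_*(\tau)+O(\tau^{9/2})$. Its norm is at most $1-\tau^4/2$ if $c_b$ is small.

Now speed this motion up by the factor $s$, as in (2). By the homogeneity of $k$ and $b$, its input becomes (10). That input lies in $Cs^2\tau^{1/2}U$, and $s^2\tau^{1/2}\le c_b^{1/2}$. It therefore lies in $U$ if $c_b$ is small. ■

*Observer.* From $t_0$ on, time is divided into *frames* of length $\Delta=3T_0$. A frame starting at $t_f$ opens with a *listening interval* $[t_f,t_f+T_0]$, on which $v=0$. The inertial momentum $H=Rp$ satisfies $\dot H=Ru$, and $\dot R=\Omega(R)H$ for the injective linear map $\Omega(R)h=R(AR^Th)^\times$. The controller computes

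$$m(t)=\int_{t_f}^tRu,\qquad W(t)=\int_{t_f}^t\Omega(R),\qquad Y(t)=R(t)-R(t_f)-\int_{t_f}^t\Omega(R)m,$$

so that $Y(t)=W(t)H(t_f)$. After listening, and for the rest of the frame, it uses

$$\hat p(t)=R(t)^T\big(\hat H+m(t)\big),\qquad \hat H=\arg\min_h\int_{t_f}^{t_f+T_0}\|Y-Wh\|_F^2\,dt. \tag{11}$$

If $W(t)h\equiv0$, differentiation gives $h=0$. The minimizer is thus unique, and $\hat p=p$ whatever the angular velocity. All errors used by the controller are evaluated with $\hat p$.

*Governor.* The governor has state $(G,s,\sigma)$ and lag $\ell=t-\sigma$. Between updates, $G$ and $s$ are constant and $\dot\sigma=s$. The virtual target and the torque are

$$R_*=GR_d(\sigma),\qquad p_*=s\,p_d(\sigma),\qquad u_*=s^2u_d(\sigma),\qquad u=u_*+v. \tag{12}$$

Put $\eta=\min\{\mu/4,\ T_0^5/(2+2\varpi)\}$. The initial governor state may be any triple with

$$G\in\mathrm{SO}(3),\qquad 0\le\sigma\le t,\qquad 0\le s\le\min\{1+\eta,\ 1+\ell/T_0\}. \tag{13}$$

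At the end of each listening interval one of two decisions is taken.

- **Advance**, if $\|e\|_{T_0}\le1/4$. Move $G$ toward $I$ along a shortest geodesic by the angle $\min\{\eta,\operatorname{dist}(G,I)\}$, set
$$s^+=\min\{s+\eta,\ 1+\eta,\ 1+\ell/\Delta\}, \tag{14}$$
and run a pulse train.
- **Reset**, otherwise. Set $(G,s,\sigma)=(RR_d(t)^T,0,t)$, which puts the target at rest at the present attitude. If $|\hat p|\le T_0^4/4$, run a pulse train. If not, apply the braking pulse for $\hat p$, followed by zero torque.

Only the governor state is carried from one frame to the next. The deviation of the closed loop is therefore measured by

$$\rho=\operatorname{dist}(R,R_d)+|p-p_d|+\operatorname{dist}(G,I)+|s-1|+\ell.$$

**Theorem 3.1.** Let Condition (Q) and Assumption 2.1 hold. Then the closed loop has a unique solution for all $t\ge t_0$ and is UGFTS. The torque stays in $U$ and is continuous except at finitely many times. If $\rho(t_0)$ is small, then $\rho(t)\le C\rho(t_0)^{1/5}$ for all $t\ge t_0$, and $\rho(t)=0$ for $t\ge t_0+2\Delta$.

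**Remark 3.1.** One controller serves all references in Assumption 2.1. They may rest, tumble, or alternate between the two arbitrarily often. The margin $\mu$ may be arbitrarily small and $\varpi$ arbitrarily large, with no relation required between $\varpi$ and $\bar u$. Unlike [3], we require a Lipschitz reference torque, not merely a continuous one.

**Remark 3.2.** The reference is never read at future times, although its past values are needed while $\ell>0$. The sampling instants accumulate at the end of a train. Their schedule is fixed in advance and the pulse amplitudes tend to zero, so solutions are unambiguous. Proposition 3.1 treats truncated trains.

**Proof of Theorem 3.1.** The proof has four steps.

*Step 1) Constraints and Existence.* By (13), $\ell\ge0$ during the first listening interval. Each decision leaves $0\le s\le\min\{1+\eta,1+\ell/\Delta\}$. Hence $\ell\ge0$ until the next decision, and (13) holds at every frame start. Between decisions, the target is an $M$-regular motion by (2).

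Since $(1+\eta)^2(1-\mu)\le1-\mu/2$, we have $u_*\in(1-\mu/2)U$. Convexity gives $u\in U$ during listening and during trains. During braking, $u_*=0$ and Lemma 3.2 applies.

The solution is determined successively on each listening interval and each step. Bounded torque gives it a limit at the end of each frame, from which it continues. Since $|v|\le CT_j^{1/2}$ on step $j$, the function $v$ is continuous. Thus $u$ can jump only when a decision changes $s$ or $\sigma$.

*Step 2) Capture of the Virtual Target.* Let $\rho(t_0)\le r$. At the first decision, $|p|\le r_1=r+\varpi+\bar uT_0$. As long as braking is selected, no other torque acts and $|p|\in[T_0^4/4,r_1]$ at the decisions. By Lemma 3.2, each braking frame lowers $|p|$ by at least a positive amount depending only on $r$. A train is therefore run within a number of frames bounded in terms of $r$.

A train following a reset starts with $\|e\|_{T_0}\le1/4$. An advance changes $G$ and $s$ by at most $\eta$, so it changes $|\theta|$ by at most $\eta$ and $|z|$ by at most $\eta\varpi$. A train following an advance therefore starts with $\|e\|_{T_0}\le3/4$. In both cases Lemma 3.1 gives $e=0$ at the end of the frame. The error remains zero while listening, so every later decision is an advance.

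*Step 3) Convergence of the Governor.* After $\lceil\pi/\eta\rceil$ advances, $G=I$ and $s\ge1$. From then on, (14) reads $s^+=1+\min\{\eta,\ell/\Delta\}$, and the lag decreases by $\min\{\eta\Delta,\ell\}$ between decisions. The lag never exceeds $r$ plus the elapsed time. Hence, after a number of frames bounded in terms of $r$, a decision leaves $(G,s,\sigma)=(I,1,t)$.

Later advances preserve this state. From the end of that frame on, $\rho=0$ and $u=u_d$. This proves uniform finite-time convergence and shows that $u$ has finitely many jumps.

*Step 4) Uniform Lyapunov Stability.* Since $p_d$ and $\dot p_d$ are bounded,

$$\operatorname{dist}(R_*,R_d)+|p_*-p_d|\le C\big(\operatorname{dist}(G,I)+|s-1|+\ell\big).$$

Let $\rho_0=\rho(t_0)$ be small. By this bound and (5), both $|e|$ and $\rho$ are $O(\rho_0)$ until the first decision. That decision is an advance, and it sets $G=I$ and $s=1+\ell/\Delta$. The second decision then finds $\ell=0$ and sets $s=1$. Each moves the target by $O(\rho_0)$. Lemma 3.1 gives $\rho\le C\rho_0^{1/5}$ during these two frames, and $\rho=0$ afterwards. ■

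The next result covers attitude noise and disturbances. Small errors in the inertia matrix and in thruster alignment are disturbances of the stated form.

**Proposition 3.1.** Under the hypotheses of Theorem 3.1, for all $r,\varepsilon>0$ there are $\delta>0$, $j_0$ and $T'$ with the following property. Suppose that the attitude measurement has a measurable error of angle at most $\delta$, that a torque $d$ with $|d|\le\delta(1+|p|^2)$ is added in (1), and that any of the steps with $j\ge j_0$ are omitted. Then $u\in U$, and $\rho(t_0)\le r$ implies $\rho(t)\le\varepsilon$ for $t\ge t_0+T'$.

**Proof.** The observer is well defined, and the proof that $u\in U$ is valid, for any measurable attitude signal. Consider frames on which $|p|$ is bounded in terms of $r$, and let the constants below depend on $r$. The conclusions below for braking frames and trains show inductively that all frames are of this kind when $\delta$ is small.

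The exact $W$ equals $(t-t_f)\Omega(R(t_f))+O((t-t_f)^2)$, so the Gramian in (11) is uniformly positive definite. The perturbations change $W$, $m$ and the identity $Y=WH(t_f)$ by $O(\delta)$. Hence $\hat p-p=O(\delta)$.

Compare the body with an undisturbed one that starts from the estimated state and receives the same input. By Gronwall's inequality, they differ by $O(\delta)$ over a time $\Delta$. For small $\delta$, braking thus retains at least half of its guaranteed decrease. For fixed $j_0$ and small $\delta$, the slack in (9) keeps the estimated error within $\|e\|_{T_j}\le1$ at the start of each step $j\le j_0$.

Take also $\delta\le T_{j_0}$. The remaining steps last $2T_{j_0}$, so (5) gives $|e|=O(T_{j_0})$ at the next decision. For large $j_0$, that decision is an advance. The governor therefore converges as in Step 3. Afterwards every train starts with $|e|=O(T_{j_0})$, and the last argument in the proof of Lemma 3.1 gives $\rho=O(T_{j_0}^{1/5})$. Choose first $j_0$ and then $\delta$. ■

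### 3.2 Obstruction with at Most One Reversible Torque

**Theorem 3.2.** Let $L=\mathbb Ra$, where $a$ is a unit vector or zero. Suppose that $\Gamma(a)=0$ or $-\Gamma(a)\notin K$. Then there are an angle $\delta>0$ and a nonempty open cone $\mathcal O\subset\mathbb R^3$ such that every motion on $[0,\infty)$ with

$$R(0)=I,\qquad p(0)\in\mathcal O,\qquad u(t)\in K$$

reaches $\operatorname{dist}(R,I)=\delta$.

**Remark 3.3.** The hypothesis always holds for a single reversible torque, because then $K=\mathbb Ra$ and $\Gamma(a)\perp a$. The cone $\mathcal O$ contains arbitrarily small momenta, and neither the torque nor the time is bounded. Hence no feedback, whether time-varying, dynamic or hybrid, makes a rest attitude Lyapunov stable.

**Proof of Theorem 3.2.** The proof has three steps.

*Step 1) A Separating Direction.* Let $\Pi$ be the orthogonal projection onto $E=a^\perp$. The cone $\Pi K=K\cap E$ is closed and contains no line. The unit vectors of $\Pi K\cup\mathbb R_{\ge0}\Gamma(a)$ form a compact subset of $E$, and by hypothesis its convex hull does not contain $0$. Separation and the triangle inequality give a unit vector $n\in E$ and $\kappa\in(0,1/4]$ with

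$$n^Tf\ge4\kappa|f|\qquad\text{for all } f\in\Pi K+\mathbb R_{\ge0}\Gamma(a). \tag{15}$$

Let $\mathcal O=\{p:n^T\Pi p>2\kappa|\Pi p|\}$.

*Step 2) Removal of the Actuated Rate.* Write $p=xa+y$ with $y\in E$. Then

$$\dot y=\Pi u+x^2\Gamma(a)+xBy+\Pi\Gamma(y),\qquad By=\Pi(a\times Ay+y\times Aa).$$

Near $I$ use coordinates $(\xi,\phi)\in E\times\mathbb R$ defined by $R=\exp((A\xi)^\times)\exp(\phi(Aa)^\times)$. If $a=0$, put $x=\phi=0$. The vector field $R(Aa)^\times$ is exactly $\partial/\partial\phi$. Hence, while $\operatorname{dist}(R,I)<\delta$,

$$\dot\xi=(I+O(\delta))y,\qquad \dot\phi=x+O(|y|).$$

The variable $\zeta=\exp(-\phi B)y$ therefore satisfies

$$\dot\zeta=f+g,\qquad f=\exp(-\phi B)\big(\Pi u+x^2\Gamma(a)\big),\qquad |g|\le C_1|\zeta|^2,$$

where $C_1>0$ is independent of $x$, $u$ and small $\delta$. Using (15), fix $\delta$ so small that in this region

$$n^Tf\ge2\kappa|f|,\qquad |\dot\xi-\zeta|\le\tfrac\kappa2|\zeta|,\qquad |\xi|<\frac{\kappa^2}{4C_1}. \tag{16}$$

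*Step 3) Escape.* Suppose that $p(0)\in\mathcal O$ and that the attitude stays in the region forever. Define

$$S(t)=\int_0^t|\zeta|,\qquad \gamma=2\kappa-2C_1S,\qquad V=n^T\zeta-\gamma|\zeta|.$$

Then $V(0)>0$. As long as $\gamma\ge\kappa$, we have almost everywhere

$$\dot V\ge(2\kappa-\gamma)|f|-(1+\gamma)C_1|\zeta|^2+2C_1|\zeta|^2\ge0.$$

On this interval, therefore, $|\zeta|\ge V(0)$ and $n^T\zeta\ge\kappa|\zeta|$. The first inequality forces $S$ to reach $\kappa/(2C_1)$ in finite time. At that time the second inequality and (16) give $n^T\xi\ge\kappa S/2=\kappa^2/(4C_1)$. This contradicts the last bound in (16). ■

### 3.3 Classification of Actuator Layouts

**Theorem 3.3.** For every $J$ and $U$, the following statements are equivalent.

- (a) For every $\varepsilon>0$, every state sufficiently close to $(I,0)$ can be steered to $(I,0)$ in finite time by an input with values in $K$, keeping $\operatorname{dist}(R,I)<\varepsilon$.
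- (b) One of the cases (i)–(iii) of Lemma 2.1 holds, or
  - (iv) $L=\mathbb Ra$ is a line, $0\ne-\Gamma(a)\in\partial K$, and the plane $P=\operatorname{span}\{a,\Gamma(a)\}$ is noncircular.
- (c) A hybrid controller that measures only the attitude and takes values in $U$ makes $(I,0)$ UGFTS.

**Remark 3.4.** Case (iv) cannot occur when all actuators are reversible. For a fixed layout it occurs only for a set of inertia matrices of measure zero, since $A\mapsto a\times Aa$ maps the symmetric matrices linearly onto $a^\perp$. Outside this case there is a dichotomy: either even the local open-loop property (a) fails, or every reference in Assumption 2.1 can be tracked globally in finite time.

**Proof of Theorem 3.3.** Clearly (c) implies (a).

*Step 1) Necessity of (b).* Suppose that (b) fails. If Theorem 3.2 applies, then (a) fails. Two cases remain.

In the first, $L$ is a circular plane $P$, and $K$ is $P$ or a half-space bounded by it. In the second, $L=\mathbb Ra$, $0\ne-\Gamma(a)\in\partial K$, and $P=\operatorname{span}\{a,\Gamma(a)\}$ is circular. A linear functional supporting $K$ at $-\Gamma(a)$ then vanishes on $P$.

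In both cases $P$ has a normal $n$ with $n^Tu\ge0$ on $K$. By (3), the quadratic form $n^T\Gamma(p)$ vanishes on $P$, so it equals $(l^Tp)(n^Tp)$ for some vector $l$. Thus

$$\tfrac{d}{dt}(n^Tp)\ge(l^Tp)(n^Tp).$$

If $n^Tp(0)>0$, it stays positive at all finite times. Hence (a) fails.

*Step 2) Local Stabilization in Case (iv).* In cases (i)–(iii), statement (c) follows from Theorem 3.1. In case (iv), rescale $a$ so that $\pm a$ and $-\Gamma(a)$ belong to $U$. Fix a smooth function $\chi$ supported in $(0,1)$, with $\int\chi=0$ and $\chi=1$ on $[1/2,3/4]$. For small $\nu>0$,

$$R_*=\exp\Big(\nu\int_0^t\chi\ (Aa)^\times\Big),\qquad p_*=\nu\chi a,\qquad u_*=\nu\dot\chi a-\nu^2\chi^2\Gamma(a) \tag{17}$$

is a motion from $(I,0)$ to $(I,0)$ with $u_*\in U$.

Let $U_1=\{\beta_1a+\beta_2\Gamma(a):|\beta_1|,|\beta_2|\le1\}$. On $[1/2,3/4]$ we have $u_*+\nu^2U_1\subset3\nu^2U\subset U$. The cone generated by $U_1$ is the noncircular plane $P$, so Lemmas 2.2 and 3.1 apply with $U_1$ in place of $U$. For a small constant $c>0$, a train with first step $T_\nu=c\nu^4$ fits in this interval and takes values in $\nu^2U_1$. It removes any error with $|e|\le T_\nu^5$.

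Suppose that $\rho=\operatorname{dist}(R,I)+|p|$ is small at time $0$. Under the input $u_*$, the error at time $1/2$ is at most $C_2\rho$ by (5), with $C_2$ independent of $\nu$. Choose $\nu$ by $T_\nu^5=C_2\rho$, apply $u_*$, and add the train from time $1/2$. If $\rho=0$, apply no torque. The body reaches $(I,0)$ at time $1$ and stays within $O(\nu)=O(\rho^{1/20})$ of it. This defines a maneuver on an open neighborhood $\mathcal N$ of $(I,0)$.

*Step 3) Global Stabilization in Case (iv).* We use the following theorem of Bonnard and Crouch [5] (see also [7]): if $a$, $\Gamma(a)$ and $\Gamma(\operatorname{span}\{a,\Gamma(a)\})$ span $\mathbb R^3$, then any state of (1) can be steered to any other with $u(t)\in[-1,1]a$. Its hypothesis holds by (3).

By continuous dependence on initial data, each state has a neighborhood that one fixed input steers into $\mathcal N$. Choose a locally finite cover by such neighborhoods, and assign each state to one member containing it.

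The controller alternates a torque-free listening interval, after which (11) gives the state exactly, with a maneuver. In $\mathcal N$ it uses the maneuver of Step 2. Elsewhere it uses the assigned input, followed at once by that maneuver. Step 2 gives stability. A bounded set meets only finitely many members of the cover, so the settling time is uniform on bounded sets. ■

**Corollary 3.1.** If $J$ is not a multiple of the identity, the minimum number of actuators for global finite-time stabilization is two reversible torques, or three one-sided thrusters. The same numbers suffice for tracking as in Theorem 3.1.

**Proof.** A noncircular plane is generated as a cone by two reversible torques or by three one-sided thrusters, and Theorem 3.1 then applies. With fewer actuators, $K$ is a line or contains no line, and Theorem 3.2 applies. ■

### 3.4 Tracking on Matrix Lie Groups

Consider a vehicle with left-invariant kinetic energy on a connected matrix Lie group of dimension $n$. Identify the Lie algebra with $\mathbb R^n$, through $x\mapsto x^\wedge$, using a basis orthonormal for that energy. The equations are

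$$\dot R=Rp^\wedge,\qquad \dot p=\Gamma(p)+u,\qquad \Gamma(p)=\operatorname{ad}_p^Tp. \tag{18}$$

Define $U,K,L\subset\mathbb R^n$ as before, and let dist be the left-invariant Riemannian distance. In $\rho$, replace $\operatorname{dist}(G,I)$ by $\operatorname{dist}(R_*,R_d(\sigma))$.

**Theorem 3.4.** If the convex cone generated by $K$ and $\Gamma(L)$ is $\mathbb R^n$, then the conclusions of Theorem 3.1 hold for (18), with a controller that measures only $R$.

**Proof.** The symmetry (2) and the identity $p^T\Gamma(p)=0$ remain valid. Take $A=I$ and replace transposes of group elements by inverses. The earlier proof needs four changes.

*Pulses.* Decomposing the $2n$ signed basis vectors gives $w=k(w)+\sum_{l=1}^N\Gamma(b_l(w))$, with the bounds and homogeneity of (4). Take functions $\psi^1,\dots,\psi^N$ of unit $L^2$ norm with disjoint supports in $[0,1]$. Let each consist of two equal compressed copies of $\psi$ placed symmetrically about $1/2$. In (6), pair $b_l$ with $\psi^l$ and $k$ with $\psi^1$. The properties used in Appendix B are preserved: the moments of $x$ vanish, $x$ is parallel to its primitive, and the two integrals (B.3) are unchanged. That appendix then applies with Lie brackets in place of cross products.

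*Errors.* Use $\theta^\wedge=\log(R_*^{-1}R)$ on a fixed small neighborhood of the identity, and set $\|e\|_T=\infty$ outside it. Inequality (5) holds in this neighborhood, which is the only place where Lemma 3.1 and Theorem 3.1 use it. Moving $R_*$ by a distance $\eta$ changes $\theta$ there by at most $2\eta$, so $\eta$ is halved.

*Observer.* Use $H=\operatorname{Ad}_{R^{-1}}^Tp$. Then $\dot H=\operatorname{Ad}_{R^{-1}}^Tu$, and $\Omega(R)h=R(\operatorname{Ad}_R^Th)^\wedge$ is injective.

*Governor.* In an advance, change $G$ so that $R_*$ moves toward $R_d(\sigma)$ along a shortest geodesic by $\min\{\eta,\operatorname{dist}(R_*,R_d(\sigma))\}$. If this gives $G=I$, use (14). Otherwise set $s^+=\max\{s-\eta,0\}$. After a bounded number of advances, either $G=I$ or $s=0$. In the second case $\sigma$ is frozen, and the distance decreases by $\eta$ per frame until $G=I$. This distance is bounded in terms of $r$, because all speeds and the elapsed time are. Steps 3 and 4 then apply as before. ■

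## 4 Examples

The examples are analytical. The first two use the inertia $J=\operatorname{diag}\{15,20,10\}$ considered in [3].

### 4.1 Example 1: Loss of a Torque

The circular planes are $p_2=\pm\sqrt2\,p_3$. Thus any one of the three principal torques may fail. If the third fails, the feasible references satisfy $\dot\omega_3=-\omega_1\omega_2/2$, and for $w=(w_x,w_y,w_z)$ the maps in (4) are

$$k(w)=(w_x,w_y,0),\qquad b(w)=\sqrt{60|w_z|}\,(1,-\operatorname{sgn}w_z,0).$$

The same maps serve three one-sided thrusters whose torques lie $120^\circ$ apart in the plane $p_3=0$.

### 4.2 Example 2: Mirror-Image Layouts

Let $a=(1,1,0)$ be a reversible torque, so that $-\Gamma(a)=(0,0,1/60)$. This torque alone makes the body globally controllable, yet by Theorem 3.2 it cannot hold an attitude. The effect of additional one-sided thrusters depends on their signs.

| Additional torques | Conclusion |
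|---|---|
| $(1,-1,1)$ and $(-1,1,1)$ | Global finite-time tracking, case (iii) |
| $(1,-1,-1)$ and $(-1,1,-1)$ | Rest cannot be made Lyapunov stable |
| $(0,0,1)$ | Global finite-time stabilization of rest, case (iv) |
| $(0,0,-1)$ | Rest cannot be made Lyapunov stable |

### 4.3 Example 3: Position and Attitude with Three Inputs

Consider a free-flying spacecraft on SE(3) with reversible torques about two principal axes of unequal inertia. Add one reversible force through the center of mass along the third axis, and let $v_3$ be the velocity along that axis. On $L$, the three unactuated components of $\Gamma$ are nonzero multiples of $\omega_1\omega_2$, $v_3\omega_1$ and $v_3\omega_2$. Each can be produced alone with either sign. Theorem 3.4 therefore gives global finite-time tracking of feasible references in all six degrees of freedom.

## 5 Conclusions

Global finite-time attitude tracking requires neither rate measurements nor full actuation. For a nonspherical body, two reversible torques or three one-sided thrusters suffice, and fewer cannot even hold a rest attitude. For rest targets, Theorem 3.3 decides every layout.

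The constants in the construction are conservative, and the global settling time has not been optimized. Exact convergence assumes a known inertia matrix; with small model errors, Proposition 3.1 gives a small ultimate error. Tracking of moving references in the exceptional case (iv) is not settled here.

## Appendix A: Proof of Lemma 2.1

In each case we specify $b(w)$ and put $k(w)=w-\Gamma(b(w))$.

- In case (i), take $b(w)=0$.
- In case (ii), use (3) for the plane $L$. Put $\beta=n^Tw/(\alpha_2-\alpha_1)$ and $b(w)=|\beta|^{1/2}(c_1+\operatorname{sgn}(\beta)c_2)$. Then $k(w)\in L$.
- In case (iii), choose $\lambda>0$ so that the cube $-\lambda\Gamma(a)+[-1,1]^3$ lies in $K$, and take $b(w)=(\lambda|w|)^{1/2}a$.

For $|w|=1$, the vectors $k(w)$ and $\pm b(w)$ lie in a fixed polytope contained in $K$. Its finitely many vertices lie in $CU$ for some $C$, and hence so does the polytope. Homogeneity gives (4).

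Conversely, suppose that none of the three cases holds. If $L=\{0\}$ or $L$ is a circular plane, then $K+\Gamma(L)=K\neq\mathbb R^3$. If $L=\mathbb Ra$ and $-\Gamma(a)\notin\operatorname{int}K$, separation gives a nonzero linear functional that is nonnegative on $K$ and at $\Gamma(a)$. It is then nonnegative on $K+\Gamma(L)$. In each case (Q) fails. ■

## Appendix B: Proof of Lemma 2.2

By (4), the two terms of (6) lie in $CT^2T^{-3/2}U$ and $CT^4T^{-1}U$. This proves the bound on the pulse. Put

$$x=\sum_ib(w_i)\psi_i,\qquad \xi(t)=\int_0^tx,\qquad w(t)=\sum_iw_i\psi_i^2,\qquad y=z-x.$$

Then $x=O(T^{3/2})$, $\xi=O(T^{5/2})$ and $w=O(T^3)$, and $y=z$ at both ends of the step. Since $\int\psi=0$, the vectors $\xi(t)$ and $x(t)$ are parallel at each time. Disjointness of the supports and (4) give $v+\Gamma(x)=\dot x+w$.

Let $\omega_*=Ap_*$ and $\Lambda=\Gamma'(p_*)$. For $|\theta|\le1$, the kinematics in exponential coordinates are

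$$\dot\theta=-\omega_*\times\theta+D(\theta)Az,\qquad D(\theta)=I+\tfrac12\theta^\times+O(|\theta|^2).$$

Consequently,

$$\dot\theta=-\omega_*\times\theta+Ay+Ax+r_1,\qquad \dot y=\Lambda y+\Lambda x+w+r_2, \tag{B.1}$$

where $r_1=(D(\theta)-I)A(x+y)$ and $r_2=\Gamma(x+y)-\Gamma(x)$.

*Nonlinear terms.* While $|\theta|,|y|\le1$, Gronwall's inequality gives first $y=O(T^{5/2})$ and then $\theta=O(T^{5/2})$. For small $T$ these bounds therefore hold on all of $[0,T]$. The derivative of $\theta-A\xi$ is then $O(T^{5/2})$, so $\theta-A\xi=O(T^{7/2})$. It follows that

$$r_1=\tfrac12A\xi\times Ax+O(T^5)=O(T^5),\qquad r_2=O(|x||y|+|y|^2)=O(T^4).$$

*Variation of constants.* Let $\Phi(t)$ be the transition matrix from time $t$ to time $T$ of

$$F=\begin{bmatrix}-\omega_*^\times&A\\0&\Lambda\end{bmatrix}.$$

The target is $M$-regular, so $p_*$, and hence $F$, has essentially bounded derivatives up to order two. Since $\dot\Phi=-\Phi F$, the matrix $\Phi$ has essentially bounded derivatives up to order three. It is block upper triangular, with

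$$\Phi_{11}=I+O(T),\qquad \Phi_{22}=I+O(T),\qquad \Phi_{12}(t)=(T-t)A+O(T^2).$$

Applying this to (B.1) gives

$$\begin{aligned}
z(T)&=z(0)+\int_0^Tw+\int_0^T\Phi_{22}\Lambda x+O(T^5),\\
\theta(T)&=\theta(0)+TAz(0)+A\int_0^T(T-t)w+\int_0^T(\Phi_{11}A+\Phi_{12}\Lambda)x+O(T^6).
\end{aligned}\tag{B.2}$$

The normalization and symmetry of $\psi^2$ give

$$\int_0^Tw=w_1+w_2,\qquad \int_0^T(T-t)w=T\big(\tfrac34w_1+\tfrac14w_2\big). \tag{B.3}$$

*Oscillatory terms.* The function $x$ is orthogonal to polynomials of degree at most two, and $\int|x|=O(T^{5/2})$. The kernel $\Phi_{22}\Lambda$ is affine in $t$ up to $O(T^2)$, so its integral in (B.2) is $O(T^{9/2})$.

Let $\Lambda_1$ be the first-order Taylor polynomial of $\Lambda$ at $0$. Since $\Phi_{12}=O(T)$,

$$\Phi_{11}A+\Phi_{12}\Lambda=\Phi_{11}A+\Phi_{12}\Lambda_1+O(T^3).$$

The first two terms on the right have bounded third derivatives. This kernel is therefore quadratic in $t$ up to $O(T^3)$, and its integral in (B.2) is $O(T^{11/2})$. This proves (7). ■
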